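\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\arena}{\mathcal{A}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\conf}{\mathcal{H}}
\newcommand{\cost}{\mathrm{Cst}}
\newcommand{\cs}{\mathrm{CostStreett}}
\newcommand{\bcs}{\mathrm{BndCostStreett}}
\newcommand{\scrr}{\mathrm{SCRR}}
\newcommand{\init}{\mathrm{Init}}
\newcommand{\update}{\mathrm{Upd}}
\newcommand{\nxt}{\mathrm{Nxt}}
\newcommand{\op}{\mathrm{Op}}
\newcommand{\cont}[1]{\langle #1\rangle}
\newcommand{\exptime}{\mathbf{EXPTIME}}
\newcommand{\pspace}{\mathbf{PSPACE}}

\begin{document}

\title[Streett Games with Costs]{Streett Games with Costs:\\ Exact Memory Requirements and Faster Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

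\begin{abstract}
We study the Streett games with costs of Fijalkow and Zimmermann, in which requests of $d$ kinds have to be answered with bounded cost. We show that such a game reduces to a single classical Streett game with $d+1$ pairs, and we lower the dependence of the running time on $d$ from more than $(2d)!$ to $d!\,2^{o(d)}$ times the size of a universal tree.

We also determine the memory requirements exactly, for every $d$. The first player needs $\lfloor e\cdot d!\rfloor-1$ states, and $d\,2^{d-1}$ in the finitary case. In the bounded variants the second player needs $2^d$ states. Finally, we prove that parity games with multiple cost functions are EXPTIME-complete, which answers a question of Fijalkow and Zimmermann.
\end{abstract}

\maketitle

\section{Introduction}

Liveness conditions promise that requests are answered, but not how soon. The finitary conditions of Chatterjee, Henzinger, and Horn~\cite{CHH09} strengthen them by asking for a bound on the waiting times. Fijalkow and Zimmermann~\cite{FZ} gave a common generalization of the classical and the finitary conditions, in which waiting is measured by costs on the edges of the arena.

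A Streett game with costs has $d$ pairs, each consisting of a set of requests and a set of responses and each with its own cost function. Player~$0$ wins a play if, for some bound, almost all requests are answered with cost below that bound. In the bounded variant she must also avoid unanswered requests of infinite cost. Fijalkow and Zimmermann showed that an algorithm solving Streett games with $n$ vertices, $m$ edges, and $d$ pairs in time $T(n,m,d)$ yields one solving Streett games with costs in time
\[O(n\cdot T(2^dn,2^dm,2d)).\]
They deduced that the problem is $\exptime$-complete and that Player~$0$ wins with $2^d(2d)!$ memory states. Their lower bound is the value $d!$ for classical Streett games~\cite{DJW}. For Player~$1$ in the bounded variant, their bounds are $2^{\lfloor d/2\rfloor}$ and $2^d$.

In this work, we improve the reduction and close both gaps. A single Streett game with $d+1$ pairs suffices, so both the factor $n$ and the doubling of the pairs can be avoided (Theorem~\ref{thm_reduction}). We then remove most of the remaining exponential overhead. Let
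\[u(n,d)=n\binom{\lceil\log n\rceil+d}{d},\]
which is, up to a constant factor, the usual bound on the size of the universal trees of Jurdzi\'nski and Lazi\'c~\cite{JL}. Recent algorithms solve classical Streett games in time $\tilde O(d!\,d^{O(1)}\,m\,u(n,d))$~\cite{MST,HJP}, where $\tilde O$ hides powers of $\log n$. Used in the reduction of~\cite{FZ}, they give a bound of more than $(2d)!\,4^dmn^2$ for games with costs. We obtain
\[\tilde O\big(d!\,2^{o(d)}\,m\,u(n,d)\big)\]
(Theorem~\ref{thm_time}). Under the Exponential Time Hypothesis, time $2^{o(d\log d)}n^{O(1)}$ is impossible even without costs~\cite{Calude,CPPST}.

Our main result is that the memory Player~$0$ needs in (bounded) Streett games with costs is exactly
\[\lfloor e\cdot d!\rfloor-1=1,\ 4,\ 15,\ 64,\ 325,\ \ldots\]
In finitary and bounded Streett games the exact value is $d\,2^{d-1}$, and Player~$1$ needs exactly $2^d$ states in the bounded variants (Theorem~\ref{thm_memory}). The lower bounds use one cost function and arenas of size $O(d^2)$.

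Finally, we strengthen the hardness result. Parity games with costs reduce in polynomial time to parity games~\cite{FZ,MMS}, for which polynomial-time algorithms were recently announced (see~\cite{Comin}). If every odd color has its own cost function, the problem was only known to be $\pspace$-hard and in $\exptime$~\cite[Section~7]{FZ}. We prove it $\exptime$-complete (Theorem~\ref{thm_parity}).

Several ingredients come from earlier work. Mogavero, Murano, and Sorrentino~\cite{MMS} reduced parity games with costs to a single parity game, and Weinert and Zimmermann~\cite{WZ} discard open requests a limited number of times, as we do in Section~\ref{sec_single}. Our memory states are index appearance records~\cite{Safra} restricted to the open requests. Our rankings adapt those for Streett games~\cite{PP,HJP} and use the tree coding of~\cite{JL}. The saving comes from weighting that coding, so that positions with many open requests, which are the vast majority, receive short codes. For request-response games, which are closely related to bounded Streett games, near-optimal memory bounds were given in~\cite{CHH11}. Our lower bounds combine the sink vertices of~\cite{FZ} with pairwise comparisons in the spirit of Horn's factorial lower bound~\cite{Horn}. An exact bound of a similar form, $2^d-1$, is known for generalized reachability games~\cite{GenReach}.

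Section~\ref{sec_defs} fixes notation. Section~\ref{sec_single} contains the reduction and Section~\ref{sec_rank} the direct algorithm. We determine the memory requirements in Section~\ref{sec_memory} and treat parity games with multiple cost functions in Section~\ref{sec_parity}.

\section{Definitions}
\label{sec_defs}

We mostly follow the notation of~\cite{FZ}. Let $[d]=\set{0,\ldots,d-1}$, where $d\ge1$. Logarithms are binary.

An \emph{arena} $\arena=(V,V_0,V_1,E)$ is a finite directed graph without terminal vertices, in which Player~$i$ moves at the vertices of $V_i$. We write $n=|V|$ and $m=|E|$. A \emph{play} is an infinite path $\rho=\rho_0\rho_1\cdots$, and a \emph{game} is an arena together with the set of plays won by Player~$0$. Strategies and winning regions $W_i$ are defined as usual. A winning strategy of Player~$i$ is \emph{uniform} if it wins from all of $W_i$. All our winning conditions are Borel, so all our games are determined.

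A \emph{finite-state strategy} for Player~$i$ with set of states $M$ is given by functions $\init\colon V\to M$, $\update\colon M\times V\to M$, and $\nxt\colon V_i\times M\to V$. The states along a play are $z_0=\init(\rho_0)$ and $z_{k+1}=\update(z_k,\rho_{k+1})$, and at $\rho_k\in V_i$ the player moves to the successor $\nxt(\rho_k,z_k)$. A strategy with one state is \emph{positional}. Our lower bounds remain valid, with the same proofs, if $\update$ reads edges instead of vertices.

\subsection{Winning Conditions}

Fix pairs $(Q_c,P_c)_{c\in[d]}$ of subsets of $V$ and cost functions $\cost_c\colon E\to\set{0,1}$, extended additively to paths. Edges of cost one are \emph{increment-edges}. A \emph{request} of pair $c$ in $\rho$ is a position $k$ with $\rho_k\in Q_c$. It is \emph{answered} at the least $k'\ge k$ with $\rho_{k'}\in P_c$, and its \emph{cost-of-response} is $\cost_c(\rho_k\cdots\rho_{k'})$. If there is no such $k'$, the cost-of-response is $\infty$. If moreover $\cost_c(\rho_k\rho_{k+1}\cdots)=\infty$, the request is \emph{unanswered with cost~$\infty$}. This is evaluated for each pair separately, as in the reduction of~\cite[Section~6]{FZ}.

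A play is in $\cs$ if there is a $b\in\mathbb N$ such that all but finitely many requests have cost-of-response at most $b$. This condition is prefix-independent. A play is in $\bcs$ if, in addition, no request is unanswered with cost~$\infty$. The corresponding games are \emph{Streett games with costs} and \emph{bounded Streett games with costs}. Without increment-edges, both are classical Streett games. If every edge is an increment-edge for every pair, they are \emph{finitary} and \emph{bounded Streett games}, respectively.

\subsection{Open Requests and Starvation}

For $S\subseteq[d]$ and $v\in V$, let
\[\op(S,v)=\big(S\cup\set{c\mid v\in Q_c}\big)\setminus\set{c\mid v\in P_c}.\]
The sets of \emph{open} pairs along $\rho$ are $S_0=\op(\emptyset,\rho_0)$ and $S_{k+1}=\op(S_k,\rho_{k+1})$. An edge $(v,v')$ \emph{charges} $c$ if $\cost_c(v,v')=1$ or $v'\in Q_c$. A play \emph{starves} $c$ if $c$ is open from some point on and is charged infinitely often. The plays that starve no pair form the $\omega$-regular condition called $\scrr$ in~\cite{FZ}. If all edges are increment-edges, it is the request-response condition: every request is answered.

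\begin{lem}[{\cite[Sections~3 and~6]{FZ}}]
\label{lem_pump}
We have $\bcs\subseteq\scrr$. A finite-state strategy of Player~$0$ that wins $(\arena,\scrr)$ from $v$ also wins $(\arena,\bcs)$ from $v$. Hence both games have the same winning regions.
\end{lem}

\begin{proof}
A starved pair has infinitely many unanswered requests or one that is unanswered with cost~$\infty$. This gives the inclusion.

Consider a play from $v$ consistent with a strategy that has states $M$ and wins $(\arena,\scrr)$. Suppose $c$ is open throughout an infix with more than $n|M|$ increment-edges for $c$. Two of these edges start in the same vertex and memory state. Repeating the part between them yields a consistent play that starves $c$, which is impossible. So the answered requests have bounded cost. A pair with an unanswered request is charged only finitely often, so the play is in $\bcs$. The last claim follows from finite-state determinacy of $\omega$-regular games~\cite{BL}.
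\end{proof}

The \emph{configuration game} $\conf$ has as vertices the \emph{configurations} $(v,S)\in V\times2^{[d]}$, each owned by the owner of $v$. It has an edge $(v,S)\to(v',\op(S,v'))$ for every $(v,v')\in E$, which charges the same pairs as $(v,v')$. The pairs in $S$ are open in $(v,S)$, and Player~$0$ wins the plays that starve no pair. Throughout, $W$ denotes her winning region in $\conf$.

The condition of $\conf$ is prefix-independent, so her winning strategies never leave $W$. Since $\op$ is monotone in $S$, the set $W$ is \emph{downward closed}: $(v,S)\in W$ and $S'\subseteq S$ imply $(v,S')\in W$. By Lemma~\ref{lem_pump},
\begin{equation}
\label{eq_W}
v\in W_0(\arena,\bcs)\quad\text{if and only if}\quad(v,\op(\emptyset,v))\in W.
\end{equation}

\section{Solving Streett Games with Costs via a Single Streett Game}
\label{sec_single}

In this section, we replace the iteration over bounded games used in~\cite{FZ} by one bounded game, in which Player~$0$ may discard the open requests finitely often.

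Let $\game$ be a Streett game with costs with $d$ pairs. We define a bounded Streett game with costs $\game^r$. For each $v\in V$, add two vertices $v^?$ and $v^!$ of Player~$0$. Replace each edge $(v',v)$ by an edge $(v',v^?)$ with the same costs, and add edges $(v^?,v)$, $(v^?,v^!)$, and $(v^!,v)$ of cost zero. A visit to a vertex $v^!$ is a \emph{reset}. Add all vertices $v^!$ to $P_c$ for every $c\in[d]$. Finally, add a pair with $Q_d=\set{v^!\mid v\in V}$, $P_d=\emptyset$, and no increment-edges. The game $\game^r$ has $3n$ vertices, at most $4m$ edges, and $d+1$ pairs.

\begin{lem}
\label{lem_reset}
Every $v\in V$ has the same winner in $\game$ and in $\game^r$.
\end{lem}

\begin{proof}
Deleting the new vertices from a play $\rho^r$ of $\game^r$ yields a play $\rho$ of $\game$. If $\rho^r$ has finitely many resets, then the requests after the last one have the same cost-of-response in both plays. In that case $\rho^r$ satisfies its cost-Streett condition if and only if $\rho$ does.

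A play won by Player~$0$ in $\game^r$ has finitely many resets, because of the new pair. So if she wins $\game^r$ from $v$, she wins $\game$ from $v$ by simulating her strategy.

Now let Player~$1$ win $\game^r$ from $v$. He simulates his strategy in $\game$ and makes the choices at the new vertices himself, following the restarting argument of~\cite[Section~4]{FZ}. If $b-1$ resets have occurred, he resets exactly when some request that is still unanswered in $\rho^r$ has incurred cost at least $b$.

If there are infinitely many resets, then the $b$-th one is caused by a request raised after the previous reset, whose cost-of-response in $\rho$ is at least $b$. Hence $\rho\notin\cs$. If there are finitely many, then no request of $\rho^r$ is unanswered with cost~$\infty$, as it would cause another reset. Since Player~$1$ wins $\rho^r$, this play violates its cost-Streett condition, and so does $\rho$.
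\end{proof}

Classical Streett pairs are sets of vertices. For the next theorem only, we therefore adopt the normalization of~\cite{FZ} that the costs of an edge depend only on its target. It is obtained by subdividing edges. We take $T$ to be monotone and at least linear in the size of the game.

\begin{thm}
\label{thm_reduction}
If Streett games can be solved in time $T(n,m,d)$, then
\begin{enumerate}
\item bounded Streett games with costs can be solved in time $O(T(2^dn,2^dm,d))$, and
\item Streett games with costs can be solved in time $O(T(6\cdot2^dn,\,8\cdot2^dm,\,d+1))$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C_c$ be the set of vertices entered by edges that charge $c$. A play of $\conf$ does not starve $c$ if and only if it satisfies the Streett pair
\[\big(\set{(v,S)\mid v\in C_c},\ \set{(v,S)\mid c\notin S}\big).\]
So $\conf$ is a Streett game with $d$ pairs, and the first claim follows from~\eqref{eq_W}. The second follows by applying the first to $\game^r$, which is again normalized.
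\end{proof}

\section{Solving Streett Games with Costs via Weighted Rankings}
\label{sec_rank}

Applying a Streett solver to $\conf$ still costs a factor exponential in $d$ on top of $d!$. The goal of this section is to make this factor subexponential.

\begin{thm}
\label{thm_time}
The winning regions of a (bounded) Streett game with costs can be computed in time $\tilde O(d!\,2^{o(d)}\,m\,u(n,d))$.
\end{thm}

We have $\binom{\ell+d}{d}\le(1+\gamma)^d(1+1/\gamma)^\ell$ for all $\gamma>0$. So for every fixed $\varepsilon>0$, the running time is at most $d!\,(1+\varepsilon)^dn^{O(1)}$, and also at most $d!\,2^{O(d)}mn^{1+\varepsilon}$.

We first define rankings, then show that the whole winning region can be ranked, and finally compute a ranking.

\subsection{Lists and Rankings}

A \emph{list} is a possibly empty sequence $\pi=c_1\cdots c_k$ of distinct elements of $[d]$, and $\cont\pi=\set{c_1,\ldots,c_k}$ is its content. The set $\Lambda$ of lists has size
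\[\sum_{k=0}^d\frac{d!}{(d-k)!}=\lfloor e\cdot d!\rfloor.\]
We obtain $\delta(\pi,v)$ from $\pi$ by deleting all $c$ with $v\in P_c$ and then appending the missing elements of $\op(\cont\pi,v)$ in increasing order. Thus, along a play, $\delta$ maintains the open pairs sorted by age.

The arena $\arena\times\Lambda$ has \emph{positions} $(v,\pi)$ and edges $(v,\pi)\to(v',\delta(\pi,v'))$ for $(v,v')\in E$. The map $(v,\pi)\mapsto(v,\cont\pi)$ sends its plays to plays of $\conf$, and we use it to speak of charging and starving.

We order binary strings $\beta$ by the value of the binary fraction $0.\beta1$. Thus $0\beta<\epsilon<1\beta'$, where $\epsilon$ is the empty string. Let $D_k$ be the set of $k$-tuples of binary strings of total length at most
\[L_k=\Big\lfloor\log\Big(n(d+1)\binom dk\Big)\Big\rfloor.\]
Tuples are ordered lexicographically, $\top$ is an additional largest element, and $|_j$ denotes truncation to the first $j$ components.

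A \emph{ranking} $\mu$ assigns to each position $(v,\pi)$ a label in $D_{|\pi|}\cup\set\top$. Consider an edge from $x=(v,c_1\cdots c_k)$ to $y=(v',\pi')$. Let $a\le k$ be maximal such that $v'\notin P_{c_1}\cup\cdots\cup P_{c_a}$. Then $\pi'$ also begins with $c_1\cdots c_a$. The edge is \emph{progressive} if $\mu(x),\mu(y)\ne\top$ and for all $1\le j\le a$,
\begin{equation}
\label{eq_prog}
\mu(y)|_j\le\mu(x)|_j,\quad\text{with strict inequality if the edge charges }c_j.
\end{equation}
A position $x$ is \emph{satisfied} if $\mu(x)=\top$, or $x$ belongs to Player~$0$ and some edge leaving it is progressive, or $x$ belongs to Player~$1$ and all edges leaving it are progressive. The ranking is \emph{valid} if all positions are satisfied.

\begin{lem}
\label{lem_sound}
A play consisting of progressive edges starves no pair. In particular, if $\mu$ is valid and $\mu(v,\pi)\ne\top$, then $(v,\cont\pi)\in W$.
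\end{lem}

\begin{proof}
Suppose $c$ is in all lists from some point on. From then on its index cannot increase, so it is eventually equal to some $j$. All later edges have $a\ge j$. Along them $\mu|_j$ never increases, and it decreases whenever $c$ is charged. As there are finitely many labels, $c$ is charged finitely often. For the second claim, Player~$0$ always takes a progressive edge.
\end{proof}

\subsection{Ranking the Winning Region}

Let $K\subseteq[d]$, let $U$ be a set of configurations, and let $Z$ be a set of edges of $\conf$. An edge is \emph{$(K,U)$-quiet} if it ends in $U$ and charges no pair of $K$. The game $\conf(K,U,Z)$ has the arena of $\conf$, and Player~$0$ wins a play if
\begin{itemize}
\item it contains an edge of $Z$, and all edges before the first such edge are $(K,U)$-quiet, or
\item it contains no edge of $Z$, all its edges are $(K,U)$-quiet, and it starves no pair.
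\end{itemize}
The triple $(K,U,Z)$ is \emph{good} if she wins this game from all of $U$. For example, $(\emptyset,W,\emptyset)$ is good.

If $Y$ is the set of configurations in $U$ from which she wins $\conf(K,U,Z)$, then $(K,Y,Z)$ is good. Indeed, until an edge of $Z$ is taken, a play consistent with a winning strategy stays in $U$ and the remainder of the strategy is still winning. So the play stays in $Y$.

\begin{lem}
\label{lem_split}
Let $(K,U,Z)$ be good and $c\notin K$. Then $\set{(v,S)\in U\mid c\in S}$ has a partition into nonempty classes $U_1,\ldots,U_p$ such that every $(K\cup\set c,U_i,Z_i)$ is good, where $R_i=U_i\cup\cdots\cup U_p$ and $Z_i$ consists of $Z$ and all $(K,U\setminus R_i)$-quiet edges.
\end{lem}

\begin{proof}
Let $R_1=\set{(v,S)\in U\mid c\in S}$. Given $R_i\neq\emptyset$, which determines $Z_i$, let $U_i$ be the set of configurations in $R_i$ from which Player~$0$ wins $\conf(K\cup\set c,R_i,Z_i)$, and let $R_{i+1}=R_i\setminus U_i$. By the observation above, it suffices to show $U_i\ne\emptyset$.

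Otherwise, Player~$1$ wins this game from all of $R_i$. We show that he then wins $\conf(K,U,Z)$ from $R_i\subseteq U$, a contradiction. He follows his winning strategy up to the first edge that is not $(K\cup\set c,R_i)$-quiet. No edge up to and including that one is in $Z_i\supseteq Z$, since otherwise he would have lost. There are three cases.
\begin{itemize}
\item There is no such edge. Then some pair is starved, and he wins.
\item The edge is not $(K,U)$-quiet. Then he wins as well.
\item The edge is $(K,U)$-quiet. As it is not in $Z_i$, it ends in $R_i$, and so it must charge $c$. He restarts his strategy from its target.
\end{itemize}
If he restarts infinitely often, the play avoids $Z$, stays in $R_i$, and charges $c$ infinitely often. So it starves $c$, and he wins.
\end{proof}

We name the classes using a weighted form of the halving argument of~\cite{JL}.

\begin{lem}
\label{lem_code}
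If $w_1,\ldots,w_p>0$ have sum at most $w$, then there are binary strings $\beta_1<\cdots<\beta_p$ with $w_i\le2^{-|\beta_i|}w$ for all $i$.
\end{lem}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Choose $i$ such that the weights before $i$ and the weights after $i$ each sum to at most $w/2$. Let $\beta_i=\epsilon$. Apply the induction hypothesis with bound $w/2$ to both sides, and prefix the resulting strings by $0$ and $1$, respectively.
\end{proof}

\begin{lem}
\label{lem_complete}
There is a valid ranking $\mu$ with $\mu(v,\pi)\ne\top$ whenever $(v,\cont\pi)\in W$.
\end{lem}

\begin{proof}
Give the configuration $(v,S)$ the weight
\[w(v,S)=\frac1{n(d+1)\binom d{|S|}}.\]
These weights sum to one. For each good triple $(K,U,Z)$ and each $c\notin K$, fix a partition as in Lemma~\ref{lem_split} and strings $\beta_1<\cdots<\beta_p$ with $w(U_i)\le2^{-|\beta_i|}w(U)$.

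Let $x=(v,\pi)$ with $\pi=c_1\cdots c_k$, and write $\hat x=(v,\cont\pi)$. If $\hat x\notin W$, let $\mu(x)=\top$. Otherwise, start with $(K^0,U^0,Z^0)=(\emptyset,W,\emptyset)$. For $j=1,\ldots,k$, take the partition fixed for $(K^{j-1},U^{j-1},Z^{j-1})$ and $c_j$. Let $(K^j,U^j,Z^j)$ and $\beta^j$ be the good triple and the string of the class containing $\hat x$. Define $\mu(x)=(\beta^1,\ldots,\beta^k)$. Since
\[w(\hat x)\le w(U^k)\le2^{-(|\beta^1|+\cdots+|\beta^k|)},\]
we have $\mu(x)\in D_k$.

It remains to show that $x$ is satisfied. As $(K^k,U^k,Z^k)$ is good, some edge leaving $\hat x$ (if $v\in V_0$) or every edge leaving $\hat x$ (if $v\in V_1$) is $(K^k,U^k)$-quiet or in $Z^k$. Let $\hat x\to\hat y$ be such an edge. We show that the corresponding edge $x\to y$ is progressive.

Suppose the edge is $(K^j,U^j)$-quiet for some $j\ge0$. Then $\hat y\in U^j\subseteq\cdots\subseteq U^0=W$, and $c_1,\ldots,c_j$ are open in $\hat y$. So the list of $y$ begins with $c_1\cdots c_j$, and the first $j$ steps of the construction agree for $x$ and $y$. Hence $\mu(y)\ne\top$ and $\mu(y)|_j=\mu(x)|_j$. As none of $c_1,\ldots,c_j$ is charged, \eqref{eq_prog} holds at all indices up to $j$.

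For $j=k$, this settles the first case. If the edge is in $Z^k$, it was added at some step $j\ge1$. Then it is $(K^{j-1},U^{j-1})$-quiet, so \eqref{eq_prog} holds up to $j-1$. Moreover, either $c_j$ is not open in $\hat y$, or $\hat y$ lies in an earlier class than $\hat x$ at step $j$. In the former case $a=j-1$ and we are done. In the latter case $\mu(y)|_j<\mu(x)|_j$, and the inequality stays strict for all longer truncations.
\end{proof}

\subsection{Computing a Ranking}

\begin{proof}[Proof of Theorem~\ref{thm_time}]
Passing from $\game$ to $\game^r$ changes the claimed bound only by a factor polynomial in $d$ and $\log n$. By Lemma~\ref{lem_reset} and~\eqref{eq_W}, it therefore suffices to compute $W$.

Start with the least label at every position. While some position $x$ is not satisfied, replace $\mu(x)$ by the next larger label. Let $\mu^*$ be the ranking of Lemma~\ref{lem_complete}. If $\mu\le\mu^*$ pointwise and $\mu(x)=\mu^*(x)$, then every edge leaving $x$ that is progressive for $\mu^*$ is progressive for $\mu$, so $x$ is satisfied. Hence $\mu\le\mu^*$ is an invariant. The final ranking is valid, so by Lemma~\ref{lem_sound} we have $\mu(v,\pi)\ne\top$ if and only if $(v,\cont\pi)\in W$.

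To implement this, store each $D_k$ as a sorted table. For fixed $\mu(x)$, the labels of $y$ that make $x\to y$ progressive form an initial segment, whose end is found by binary search. Each position keeps its progressive incoming edges in a balanced search tree keyed by these ends, and it counts its progressive outgoing edges. The counters maintain the set of unsatisfied positions.

When $\mu(x)$ is raised, we recompute the entries of all edges leaving $x$, and we extract from the tree of $x$ the edges that are no longer progressive. Every extraction is paid for by an earlier insertion. An edge leaving $(v,\pi)$ is recomputed at most $|D_{|\pi|}|$ times. So up to a factor polynomial in $d$ and $\log n$, the running time is
\[N=m\sum_{k=0}^d\frac{d!}{(d-k)!}\,|D_k|.\]

Choosing first the lengths of the strings and then their bits gives $|D_k|\le2^{L_k}\binom{L_k+d}d$. Put $t=d-k$, $\ell=\lceil\log n\rceil$, and $\lambda_t=\lfloor\log((d+1)\binom dt)\rfloor$, so that $L_k\le\ell+\lambda_t$. Since
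\[\binom{\ell+\lambda+d}d=\prod_{i=1}^d\Big(1+\frac{\ell+\lambda}i\Big)\le\binom{\ell+d}d\binom{\lambda+d}d,\]
we obtain
\[N\le d!\,m\,u(n,d)\cdot(d+1)\sum_{t=0}^d\frac1{t!}\binom dt\binom{\lambda_t+d}d.\]
For $t\le d/\sqrt{\log d}$ we have $\lambda_t=o(d)$ uniformly, so both binomial coefficients are $2^{o(d)}$. For larger $t$ their product is at most $(d+1)8^d$, while $\log(t!)=\Omega(d\sqrt{\log d})$. These terms are at most one for large $d$. Hence the sum is $2^{o(d)}$.
\end{proof}

\section{Memory Requirements in Streett Games with Costs}
\label{sec_memory}

In this section, we prove our main result. We say that a player \emph{needs exactly $s$ states} in a class of games if the player has a uniform winning strategy with at most $s$ states in each game of the class, and in some game of the class wins from some vertex, but not with fewer than $s$ states.

\begin{thm}
\label{thm_memory}
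For every $d\ge1$, the following holds for games with $d$ pairs.
\begin{enumerate}
\item In Streett games with costs, and in bounded Streett games with costs, Player~$0$ needs exactly $\lfloor e\cdot d!\rfloor-1$ states.
\item In finitary Streett games, and in bounded Streett games, Player~$0$ needs exactly $d\,2^{d-1}$ states.
\item In bounded Streett games with costs, and in bounded Streett games, Player~$1$ needs exactly $2^d$ states.
\end{enumerate}
\end{thm}

The upper bound in the third item is proved in~\cite[Section~6]{FZ}. It is also shown there that Player~$1$ may need infinite memory in the unbounded variants.

\subsection{Upper Bounds}

A \emph{tracker} is a finite set $L$ with $|L|\ge2$, a content $\cont z\subseteq[d]$ for each $z\in L$, and a function $\delta\colon L\times V\to L$ with $\cont{\delta(z,v)}=\op(\cont z,v)$. We require that exactly one element, denoted by $\bot$, has empty content.

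The arena $\arena\times L$ is defined like $\arena\times\Lambda$. Call $(v,z)$ \emph{winning} if $(v,\cont z)\in W$. The tracker is \emph{sufficient} for $\arena$ if Player~$0$ has a positional strategy $\sigma$ in $\arena\times L$ such that every consistent play from a winning position visits only winning positions and starves no pair.

We show that the state $\bot$ can be saved: when nothing is open, Player~$0$ may pretend that something is.

\begin{lem}
\label{lem_tracker}
If $L$ is sufficient for $\arena$ and all its subarenas, then Player~$0$ has uniform winning strategies with $|L|-1$ states in $(\arena,\bcs)$ and in $(\arena,\cs)$.
\end{lem}

\begin{proof}
We begin with the bounded game. Let $X$ be her winning region in it and let $M=L\setminus\set\bot$. A state $z\in M$ is \emph{legal} at $v$ if $(v,z)$ is winning and $\op(\emptyset,v)\subseteq\cont z$. A vertex $v\in X$ is \emph{idle} if no state is legal at $v$. By~\eqref{eq_W}, an idle vertex $v$ satisfies $\delta(\bot,v)=\bot$, and $(v,\bot)$ is winning.

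Let $\init(v)$ be a legal state if there is one, and arbitrary otherwise. Let
\[\update(z,v)=\begin{cases}\delta(z,v)&\text{if $\delta(z,v)$ is in $M$ and legal at $v$,}\\ \init(v)&\text{otherwise.}\end{cases}\]
At $v$ in state $z$, Player~$0$ moves as $\sigma$ does at $(v,\bot)$ if $v$ is idle, and as $\sigma$ does at $(v,z)$ otherwise. Note that both $\init$ and $\update$ always return a legal state at a non-idle vertex of $X$.

Consider a consistent play $\rho$ with states $z_k$ and open sets $S_k$. We assume $\rho_0\in X$ and allow any initial state $z_0$ that is legal if $\rho_0$ is not idle. Let $t_k=\bot$ if $\rho_k$ is idle and $t_k=z_k$ otherwise. We show by induction that
\[\rho_k\in X,\qquad(\rho_k,t_k)\text{ is winning},\qquad S_k\subseteq\cont{t_k}.\]
This holds for $k=0$. Assume it for $k$ and let $t'=\delta(t_k,\rho_{k+1})$. Then $(\rho_{k+1},t')$ is winning by the choice of $\sigma$, and $S_{k+1}\subseteq\cont{t'}$. Downward closure of $W$ gives $\rho_{k+1}\in X$. Therefore $(\rho_{k+1},t_{k+1})$ is winning and $\op(\emptyset,\rho_{k+1})\subseteq\cont{t_{k+1}}$. There are two kinds of steps.
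\begin{itemize}
\item If $t_k\ne\bot$ and $t'\ne\bot$, then $t'$ is legal and $t_{k+1}=t'$.
\item Otherwise, $\cont{t'}=\op(\emptyset,\rho_{k+1})\subseteq\cont{t_{k+1}}$, and $S_k$ or $S_{k+1}$ is empty.
\end{itemize}
In both cases $S_{k+1}\subseteq\cont{t_{k+1}}$, which completes the induction.

If there are infinitely many steps of the second kind, then $\rho$ starves no pair. Otherwise, a suffix of $(\rho_k,t_k)_k$ is a play consistent with $\sigma$ from a winning position. It starves no pair, and neither does $\rho$, because $S_k\subseteq\cont{t_k}$. By Lemma~\ref{lem_pump}, all the plays considered are in $\bcs$.

For the unbounded game we use the following result of~\cite[Sections~4 and~6]{FZ}. Let $\arena_0=\arena$. For $j\ge1$, let $X_j=W_0(\arena_{j-1},\bcs)$, let $A_j$ be the $0$-attractor of $X_j$ in $\arena_{j-1}$, that is, the set of vertices from which Player~$0$ can force a visit to $X_j$, and let $\arena_j=\arena_{j-1}\setminus A_j$. Then $W_0(\arena,\cs)=\bigcup_jA_j$.

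For $v\in X_j$, define $\init(v)$, $\update(\cdot,v)$, and $\nxt(v,\cdot)$ as above for the arena $\arena_{j-1}$. On $A_j\setminus X_j$, use a positional attractor strategy and update the memory arbitrarily. Whatever the history, the state at a non-idle vertex of $X_j$ is legal. So a consistent play can leave $X_j$ or $A_j$ only by leaving $\arena_{j-1}$, that is, by entering some $A_i$ with $i<j$. Hence it eventually stays in one $X_j$. By the first part it has a suffix in $\bcs$, so it is in $\cs$.
\end{proof}

\begin{proof}[Proof of the upper bounds for Player~$0$ in Theorem~\ref{thm_memory}]
The lists form a tracker of size $\lfloor e\cdot d!\rfloor$. It is sufficient for every arena by Lemmas~\ref{lem_sound} and~\ref{lem_complete}, with $\sigma$ choosing progressive edges. This proves the first bound.

If all edges are increment-edges, we use the familiar round-robin strategy for request-response games~\cite{WHT}. Let $L=\set\bot\cup\set{(S,c)\mid c\in S\subseteq[d]}$, where $(S,c)$ has content $S$ and \emph{target} $c$. Then $|L|-1=d\,2^{d-1}$. The function $\delta$ keeps the target while it is open, and otherwise moves it to the cyclically next open pair, if any. From $\bot$ it picks the least open pair.

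Every edge charges every pair. So from $W$, Player~$0$ can force a visit to a configuration in which $c$ is not open, while staying in $W$. With target $c$ she follows a positional attractor strategy for this, and in state $\bot$ she just stays in $W$. Then every target is eventually answered. A pair that stayed open forever would eventually become the target, so there is none. Thus $L$ is sufficient.
\end{proof}

\subsection{Lower Bounds}

The three lower bounds follow one pattern. At a hub vertex, the opponent asks a question by moving to a vertex $x$ of the player under consideration. The memory state $z$ at the hub determines the \emph{reply} $\nxt(x,\update(z,x))$ to every question. We exhibit many incompatible patterns of replies and show that a winning strategy must have a state for each. Below, a vertex belongs to no $Q_c$ or $P_c$ unless stated, and the owner of a vertex with one successor is irrelevant.

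\begin{lem}
\label{lem_lower}
There is an arena of size $O(d^2)$ with $d$ pairs, one cost function shared by all pairs, and a vertex $r$, such that Player~$0$ wins $\bcs$ from $r$, but every strategy winning $\cs$ from $r$ has at least $\lfloor e\cdot d!\rfloor-1$ states.
\end{lem}

\begin{proof}
The arena consists of the following parts.
\begin{itemize}
\item The vertex $r$ is in every $P_c$. It is followed by a chain of $d$ binary choices, in which Player~$1$ decides for each $c$ whether to visit a vertex of $Q_c$. The chain ends in the hub $h$.
\item At $h$, Player~$1$ moves to $r$, to a question $x_c$ with $c\in[d]$, or to a question $x_{\set{i,j}}$ with distinct $i,j\in[d]$.
\item At $x_c$, Player~$0$ moves to $s_c$ or to $p_c$. The vertex $p_c\in P_c$ leads to $h$.
\item At $x_{\set{i,j}}$, Player~$0$ moves to $s_i$, $s_j$, $p_{ij}$, or $p_{ji}$. The vertex $p_{ij}\in P_i$ leads to $q_{ij}\in Q_i\cap Q_j$, which leads to $h$.
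\item The vertex $s_c$ is in $P_{c'}$ for all $c'\ne c$. It belongs to Player~$1$ and has a self-loop and an edge to $r$.
\end{itemize}
The increment-edges are the self-loops and the edges $(p_c,h)$.

Player~$0$ wins by maintaining the list of open pairs. At $x_c$ she moves to $p_c$ if $c$ is open, and to $s_c$ otherwise. At $x_{\set{i,j}}$ she moves to $s_c$ if some $c\in\set{i,j}$ is not open. If both are open and $i$ precedes $j$ in the list, she moves to $p_{ij}$.

Under this strategy nothing is open at $r$ or at any $s_c$. So a play that starves a pair $c$ visits these vertices finitely often. A round through some $p_i$ shrinks the open set at the hub, and a round through some $p_{ij}$ preserves it. Hence eventually all rounds are of the second type and no increment-edge is used. Also, eventually $c$ is never answered and its index in the list is constant. After that, $c$ can only be charged by entering some $q_{ic}$. But then an earlier element $i$ of the list has just been answered, which lowers the index of $c$. This is a contradiction. By Lemma~\ref{lem_pump}, Player~$0$ wins $\bcs$.

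Now fix a finite-state strategy that wins $\cs$ from $r$. A memory state \emph{realizes} a nonempty list $\pi$ if
\begin{itemize}
\item its reply to $x_c$ is $p_c$ for $c\in\cont\pi$ and $s_c$ for $c\notin\cont\pi$, and
\item its reply to $x_{\set{i,j}}$ is $p_{ij}$ whenever $i$ precedes $j$ in $\pi$.
\end{itemize}
A state realizes at most one list, so it suffices to show that every nonempty list is realized.

Suppose $\pi$ is not, and let $S=\cont\pi$. Player~$1$ plays in phases $b=1,2,\ldots$, each starting at $r$. In the chain he requests exactly the pairs in $S$. At every visit to the hub he asks a question whose reply violates the two conditions above. The reply is then one of
\begin{enumerate}
\item[(a)] $s_c$ with $c\in S$,
\item[(b)] $p_c$ with $c\notin S$,
\item[(c)] $p_{ji}$, where $i$ precedes $j$ in $\pi$.
\end{enumerate}
After (b) and (c), the play returns to the hub and the open set is again $S$. After (a), he takes the self-loop $b$ times and ends the phase by moving to $r$. He also moves to $r$ after $b$ consecutive replies of type~(b). As $S\ne\emptyset$, in both cases some request raised in phase $b$ has cost-of-response at least $b$. So he wins if there are infinitely many phases.

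Otherwise, the last phase contains infinitely many replies of type~(c). Let $i$ be the first element of $\pi$ that is involved in infinitely many of them. From some point on, $i$ is only involved as the earlier of the two elements. So $i$ is requested infinitely often, at vertices $q_{ji}$, but answered only finitely often. Again he wins, a contradiction.
\end{proof}

\begin{lem}
\label{lem_lowerfin}
There is an arena of size $O(d)$ with $d$ pairs, in which all edges are increment-edges, and a vertex $r$, such that Player~$0$ wins $\bcs$ from $r$, but every strategy winning $\cs$ from $r$ has at least $d\,2^{d-1}$ states.
\end{lem}

\begin{proof}
In the previous arena, replace all vertices $x_{\set{i,j}}$, $p_{ij}$, and $q_{ij}$ by a single question $y$. At $y$, Player~$0$ picks some $c$ and moves to a vertex $p'_c\in P_c$. From there Player~$1$ returns to $h$, either directly or through a vertex of $Q_c$. Make all edges increment-edges.

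Player~$0$ replies to $x_c$ as before. At $y$ she picks the first element of the list, or any pair if the list is empty. Suppose some pair stays open forever. Then eventually neither $r$ nor any $s_c$ is visited, and the open set at the hub no longer grows. Each question $x_c$ shrinks it, so eventually only $y$ is asked. But then every open pair is answered within $d$ rounds, a contradiction. By Lemma~\ref{lem_pump}, she wins $\bcs$.

Fix a finite-state strategy that wins $\cs$ from $r$. For $c\in S\subseteq[d]$, a state realizes $(S,c)$ if its reply to $x_i$ is $p_i$ exactly for $i\in S$, and its reply to $y$ is $p'_c$. Again, a state realizes at most one such $(S,c)$.

Suppose $(S,c)$ is not realized. In phase $b$, Player~$1$ requests $S$ and keeps asking questions whose reply violates this pattern. At $p'_i$ he requests $i$ again exactly if $i\in S$. Each reply either enters some $s_i$ while $i$ is open, or leads back to the hub with open set $S$ and without answering $c$. He moves to $r$ after $b$ self-loops or after $b$ such rounds. So every phase $b$ contains a request with cost-of-response at least $b$, a contradiction.
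\end{proof}

\begin{lem}
\label{lem_lowerone}
There is a bounded Streett game of size $O(d)$ with $d$ pairs and a vertex from which Player~$1$ wins, but not with fewer than $2^d$ states.
\end{lem}

\begin{proof}
The play begins with a chain in which Player~$0$ requests any set of pairs. The chain ends in the hub, where she asks a question $x_c$. At $x_c$, Player~$1$ moves to $s_c$ or to $q_c\in Q_c$. The vertex $s_c$ is in $P_{c'}$ for all $c'\ne c$, and its only outgoing edge is a self-loop.

All vertices $q_c$ lead to a second chain, which returns to the hub. There, for $i=0,\ldots,d-1$, Player~$0$ either \emph{renews} $i$, by visiting a vertex of $P_i$ and then a vertex of $Q_i$, or \emph{skips} $i$. If she skips $i$, Player~$1$ may move to $s_i$ instead of continuing.

Player~$1$ wins by moving to $s_c$ exactly when this is possible while $c$ is open. Until he does so, the open set at the hub grows in every round. So he eventually does, and $c$ is never answered.

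Fix a finite-state winning strategy for him. A state realizes $S\subseteq[d]$ if its reply to $x_c$ is $s_c$ exactly for $c\in S$. Suppose $S$ is not realized. Player~$0$ requests $S$, always asks a question whose reply violates this pattern, and renews exactly the pairs in $S$. Every reply is $s_c$ with $c\notin S$ or $q_c$ with $c\in S$, so only pairs in $S$ are ever requested. If the play enters some $s_c$, then $c\notin S$, so all requests are answered and no new ones are raised. Otherwise every request is answered within two rounds. In both cases she wins, a contradiction. So all $2^d$ sets are realized, by distinct states.
\end{proof}

Since $\bcs\subseteq\cs$, Lemmas~\ref{lem_lower} and~\ref{lem_lowerfin} give the lower bounds for both variants. This completes the proof of Theorem~\ref{thm_memory}.

\section{Parity Games with Multiple Cost Functions}
\label{sec_parity}

In this section, we show that Streett games with costs remain $\exptime$-hard when the responses are ordered hierarchically.

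Let $\Omega\colon V\to\mathbb N$ be a coloring. A \emph{(bounded) parity game with multiple cost functions}~\cite[Section~7]{FZ} is a (bounded) Streett game with costs that has one pair, with its own cost function, for each odd color $c$, namely
\[Q_c=\Omega^{-1}(c),\qquad P_c=\set{v\mid\Omega(v)\text{ is even and }\Omega(v)>c}.\]

Open requests can store data, but erasing one bit also erases all lower bits. We get around this by copying the data between registers in the order given by a binary counter.

\begin{thm}
\label{thm_parity}
Deciding whether Player~$0$ wins a parity game with multiple cost functions from a given vertex is $\exptime$-complete. The same holds for the bounded variant.
\end{thm}

\begin{proof}
Membership follows from~\cite{FZ} or from Theorem~\ref{thm_time}. For hardness, recall that $\exptime$ equals alternating polynomial space~\cite{CKS}. Fix such a machine and an input. We may assume that the head stays on a binary tape with $p$ cells, that every non-halting configuration has a successor, and that every computation halts within $2^h-2$ steps, where $p$ and $h$ are polynomial in the length of the input.

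\emph{Registers.} For $j\in[h]$, register $j$ consists of distinct odd colors $o_{j,x,a}$ with $x\in[p]$ and $a\in\set{0,1}$. We choose even colors $0=g_0<g_1<\cdots<g_h$ such that the colors of register $j$ lie between $g_j$ and $g_{j+1}$. So $g_j$ answers exactly the colors of the registers below $j$. Register $j$ is \emph{blank} if none of its colors is open. It \emph{holds} the word $w\in\set{0,1}^p$ if its open colors are exactly the $o_{j,x,w_x}$. Vertices have color $0$ unless stated otherwise.

\emph{Denials.} When we say that Player~$0$ \emph{denies} the color $c$, the play passes a vertex at which Player~$1$ either continues or moves to a vertex $s_c$. The vertex $s_c$ is his as well. It has an edge to the initial vertex $r$ and a self-loop, which is an increment-edge for $\cost_c$ only. There are no other increment-edges. A denial of $c$ is \emph{false} if $c$ is open.

\emph{The arena.} The vertex $r$ has color $g_h$. It is followed by a path that writes the initial tape into register $0$, by visiting the corresponding colors. From then on, the vertices store the state $q$ of the machine, the head position $y$, and the current register $i$, initially $0$. If $q$ is not halting, one step proceeds as follows.
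\begin{enumerate}
\item Player~$0$ picks a bit $a$ and denies $o_{i,y,1-a}$.
\item A transition for state $q$ and symbol $a$ is picked, by Player~$0$ if $q$ is existential and by Player~$1$ if $q$ is universal.
\item Player~$0$ picks a register $j$ and denies $o_{j,0,0}$ and $o_{j,0,1}$.
\item For $x=0,\ldots,p-1$, Player~$0$ picks a bit $a'$ and denies $o_{i,x,1-a'}$. Then the play visits color $o_{j,x,a''}$, where $a''$ is the bit written by the transition if $x=y$, and $a''=a'$ otherwise.
\item The play visits color $g_j$. The state and the head position are updated, and $j$ becomes the current register.
\end{enumerate}
Accepting states lead to a sink of color $0$ and rejecting states to a sink of color $g_h+1$. The only edge leaving a sink is a self-loop. Each vertex stores a constant number of indices, so the arena can be built in polynomial time.

Suppose no denial since the last visit to $r$ was false. By induction, at the beginning of each step every register is blank or holds a word, and the current register holds the tape of the simulated configuration. Indeed, the denials force Player~$0$ to read register $i$ correctly and to pick a blank register $j$, so in particular $j\ne i$. The step fills register $j$, blanks all lower registers, and leaves the higher ones unchanged.

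If she always picks the least blank register, then the sum of $2^j$ over the non-blank registers $j$ starts at $1$ and grows by one in each step. Hence a blank register is available in each of the first $2^h-2$ steps.

\emph{Correctness.} Assume the input is accepted. Player~$0$ follows an accepting strategy of the machine, reads correctly, and picks the least blank register. Then she never makes a false denial, so no increment-edge for $c$ is taken while $c$ is open. Thus all answered requests have cost zero and none is unanswered with cost~$\infty$. If the play visits $r$ infinitely often, all requests are answered. Otherwise it ends in a self-loop of color $0$ and has finitely many requests. So she wins the bounded game, and hence also the unbounded one.

Assume the input is rejected. Player~$1$ follows a rejecting strategy of the machine and lets true denials pass. At the $b$-th false denial, say of $c$, he moves to $s_c$, takes the self-loop $b$ times, and returns to $r$. If this happens infinitely often, then for every $b$ a new request has cost-of-response at least $b$. Otherwise, the last simulation is faithful and reaches the rejecting sink, where infinitely many requests remain unanswered. So he wins the unbounded game, and hence also the bounded one.
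\end{proof}

\section{Conclusion}

Adding costs to a Streett condition raises the worst-case memory of Player~$0$ by a factor of less than $e$, and it raises the running time of the algorithms based on universal trees by a factor subexponential in the number of pairs, up to logarithms. For parity conditions, allowing one cost function per odd color already makes the games $\exptime$-complete. Table~\ref{table_results} collects the memory requirements. The first row is from~\cite{DJW}, and the entries ``infinite'' are from~\cite{CHH09,FZ}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
winning condition & memory Pl.~$0$ & memory Pl.~$1$\\
\midrule
Streett & $d!$ & positional\\
bounded Streett & $d\,2^{d-1}$ & $2^d$\\
finitary Streett & $d\,2^{d-1}$ & infinite\\
bounded cost-Streett & $\lfloor e\cdot d!\rfloor-1$ & $2^d$\\
cost-Streett & $\lfloor e\cdot d!\rfloor-1$ & infinite\\
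\bottomrule
\end{tabular}
\medskip
\caption{Exact memory requirements in games with $d$ pairs.}
\label{table_results}
\end{table}

Unlike the memory bounds, the running time is not known to be exactly optimal. The Exponential Time Hypothesis only determines it up to a constant factor in the exponent, and we leave open whether Streett games with costs can be solved in time $d!\cdot(nd)^{O(1)}$.

\end{document}
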